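\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{\bf Classical solutions for the nonlinear integrate-and-fire\\
equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Carrillo,
Gonz\'alez, Gualdani and Schonbek on the nonlinear noisy leaky
integrate-and-fire equation. The theorem says that a unique classical
solution exists as long as the firing rate stays bounded, that it is
global for inhibitory networks, and that it can blow up for excitatory
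ones. We extend the density by zero beyond the threshold and truncate
the firing rate from above and from below. One contraction solves the
truncated problem on an arbitrary time interval, and one maximum
principle shows that the result solves the original problem until the
upper cut-off is reached. The proof needs no free boundary, no
restarting argument and no results from parabolic theory.
\end{abstract}

\section{Introduction}

In the integrate-and-fire description of a large neural network
\cite{BH,CCP}, the voltage of each neuron follows an Ornstein--Uhlenbeck
process until it reaches a threshold. The neuron then fires and restarts
from a lower voltage $v_R$. Each spike is felt by the whole network, so
the drift depends on the mean firing rate $N(t)$. With the threshold
placed at $0$ and the diffusion coefficient scaled to $1$, the density
$p(v,t)$ of neurons at voltage $v$ obeys
\begin{equation}\label{eq:p}
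p_t=p_{vv}+\big[(v-\mu(t))\,p\big]_v+N(t)\,\delta_{v=v_R},\qquad v<0,
\end{equation}
where
\begin{equation}\label{eq:N}
\mu(t)=b_0+bN(t),\qquad N(t)=-p_v(0,t),
\end{equation}
and
\begin{equation}\label{eq:bc}
p(0,t)=0,\qquad p(-\infty,t)=0,\qquad p(v,0)=p_I(v).
\end{equation}
Here $v_R<0$ and $b_0,b\in\R$. The constant $b_0$ accounts for external
input, and the network is excitatory when $b>0$ and inhibitory when
$b<0$.

C\'aceres, Carrillo and Perthame \cite{CCP} showed that excitatory
networks need not have global solutions. The classical theory is due to
Carrillo, Gonz\'alez, Gualdani and Schonbek \cite{CGGS}. They turn
\eqref{eq:p} into a Stefan problem with a moving source and, following
Friedman \cite[Chapter 8]{F}, solve an integral equation for the flux on
a short time interval. They then bound the gradient of the solution on
the whole domain in order to restart the construction. This scheme was
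later adapted to related models \cite{CRSS,DZ}; see the survey
\cite{CR}. Delarue, Inglis, Rubenthaler and Tanr\'e \cite{DIRT} gave a
probabilistic construction for weakly excitatory networks. For $b<0$,
supersolutions yield bounds on $N$ that are even uniform in time
\cite{CPSS,Bh}, and these give global existence when combined with the
local theory of \cite{CGGS}.

Our purpose is to give a simpler proof of the main theorem of
\cite{CGGS}. Classical solutions are defined in Section \ref{sec:line}.

\begin{thm}[{\cite[Theorem 1.1]{CGGS}}]\label{main}
Let $p_I\in\mathcal C^1((-\infty,0])$ be non-negative, with $p_I(0)=0$
and $p_I(v),p_I'(v)\to0$ as $v\to-\infty$. Then
\eqref{eq:p}--\eqref{eq:bc} has a unique classical solution on a maximal
interval $[0,T^*)$ with $T^*>0$, and $p\geq0$, $N\geq0$. Moreover:
\begin{enumerate}
\item[i)] $T^*=\sup\{t>0:N(t)<\infty\}$; that is, either $T^*=\infty$
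or $\limsup_{t\to T^*}N(t)=\infty$.
\item[ii)] If $b\leq0$, then $T^*=\infty$.
\item[iii)] For every $b>0$ there are probability densities $p_I$ for
which $T^*<\infty$.
\end{enumerate}
\end{thm}

The strategy is as follows. Given a trial firing rate $n$, we place a
source of strength $n$ at $v_R$ and a sink of the same strength at $0$.
The resulting equation on the whole line has an explicit solution $P$.
Requiring $P_v(0^+,t)=0$ gives an equation $n=\Phi[n]$, which is the flux
equation of \cite{CGGS} written in the original variables. Instead of
this equation we solve
\begin{equation}\label{eq:trunc}
n=\min\{\Phi[n]^+,K\},\qquad K>0 \text{ arbitrary},
\end{equation}
where $x^\pm=\max\{\pm x,0\}$. Each cut-off removes a part of the
earlier proof. The upper one makes \eqref{eq:trunc} solvable on any time
interval, so local existence and the criterion i) become a single
statement. There is no invariant ball to find, no distinction between
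the signs of $b$, and no gradient bound to propagate. The lower one
supplies the signs needed in a maximum principle, which gives at once
the boundary condition, $p\geq0$ and $N\geq0$. The same maximum principle
replaces Green's identity in the proof of uniqueness.

Several ingredients are borrowed. The jump relation for a single layer
potential, and the idea of checking a boundary condition by solving the
exterior problem, are classical in potential theory. Integral equations
with the Ornstein--Uhlenbeck kernel have long been used for first passage
times \cite{BNR}, and the weighted norm is Bielecki's \cite{Bi}. The
whole-line representation, and the use of the second derivative of the
Gaussian to compare two kernels, appear in \cite[Lemma 6.1]{Bh}, where
they serve to estimate the firing rate of a solution provided by
\cite{CGGS}. The proof of iii) is a variant of the exponential moment
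argument of \cite{CCP}. We prove everything that we use from these
sources.

Section \ref{sec:line} contains the notion of solution and the maximum
principle. In Section \ref{sec:local} we solve \eqref{eq:trunc} and
recover $p$. Theorem \ref{main} is deduced in Section \ref{sec:main}.

\section{Relation to a problem on the whole line}\label{sec:line}

For a continuous function $\mu(t)$ we write
$$
\LL w=w_t-w_{vv}-\big[(v-\mu(t))\,w\big]_v,\qquad \Sigma=\{v_R,0\}.
$$
We use the notion of solution of \cite[Definition 2.2]{CGGS}. As usual,
the Dirac mass stands for a jump of $p_v$ (see \cite[Lemma 2.3]{CGGS}),
and decay at $-\infty$ is understood locally uniformly in time.

\begin{defi}\label{defi}
Let $J=[0,T]$ or $J=[0,T)$. A pair $(p,N)$ is a classical solution of
\eqref{eq:p}--\eqref{eq:bc} on $J$ if:
\begin{enumerate}
\item $N$ is continuous on $J$, $p$ is continuous on
$(-\infty,0]\times J$, $p(0,t)=0$ and $p(\cdot,0)=p_I$;
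\item for $t>0$ and $v\notin\Sigma$, the derivatives $p_{vv}$ and $p_t$
are continuous and $\LL p=0$, with $\mu=b_0+bN$;
\item for $t>0$ the one-sided derivatives of $p$ on $\Sigma$ exist, and
$$
p_v(0^-,t)=-N(t)=p_v(v_R^+,t)-p_v(v_R^-,t);
$$
\item $p$ and $p_v$ tend to $0$ as $v\to-\infty$, uniformly on compact
subsets of $J$.
\end{enumerate}
\end{defi}

No sign is imposed on $p$ or $N$. From now on $p_I$ and $p$ are extended
by zero to $v>0$. Then $p_v$ jumps by $-N$ at $v_R$ and by $+N$ at $0$,
which is the meaning of the equation
\begin{equation}\label{eq:line}
\LL p=N(t)\,(\delta_{v=v_R}-\delta_{v=0}),\qquad v\in\R.
\end{equation}
The following maximum principle allows for such corners.

\begin{lemma}\label{lem:max}
Let $I=\R$ or $I=[0,\infty)$. Let $w$ be bounded and continuous on
$I\times[0,T]$, with $w(\cdot,0)\leq0$, and let $\LL w=0$ hold
classically for $t>0$ and $v\notin\Sigma$. Suppose that for every $t>0$
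and $a\in\Sigma\cap I$,
\begin{equation}\label{eq:corner}
w_v(a^+,t)\geq0\qquad\text{or}\qquad w_v(a^-,t)\leq0,
\end{equation}
where only the first option is allowed if $a$ is the endpoint of $I$.
Then $w\leq0$.
\end{lemma}

Note that \eqref{eq:corner} holds whenever $w_v(a^+,t)\geq w_v(a^-,t)$.

\begin{proof}
Let $\phi(v)=1+\big(1-|v(v-v_R)|\big)^2$. Then $\phi\geq1$, and $\phi$ is
a quartic polynomial on each component of $\R\setminus\Sigma$. Hence, for
$\lambda$ large and any $\varepsilon>0$, the function
$W=\varepsilon e^{\lambda t}\phi$ satisfies $\LL W>0$ off $\Sigma$.
Moreover $\phi'(a^\pm)=\mp2|v_R|$ for $a\in\Sigma$.

The function $z=w-W$ is negative at $t=0$ and for large $|v|$. If it is
not negative everywhere, it reaches the value $0$ at a first time
$t_0>0$, at some point $v_0$. If $v_0\notin\Sigma$, then $z=z_v=0$,
$z_{vv}\leq0$ and $z_t\geq0$ there, which contradicts $\LL z<0$. If
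$v_0\in\Sigma$, then $w_v(v_0^+,t_0)\leq W_v(v_0^+,t_0)<0$ and, unless
$v_0$ is the endpoint of $I$, also
$w_v(v_0^-,t_0)\geq W_v(v_0^-,t_0)>0$. This contradicts
\eqref{eq:corner}. So $w<W$, and we let $\varepsilon\to0$.
\end{proof}

\section{Local existence and uniqueness}\label{sec:local}

In this section we construct the solution up to the time at which its
firing rate reaches a prescribed level. The datum $p_I$ is as in Theorem
\ref{main}; in particular $p_I'(0)\leq0$.

\begin{thm}\label{thm:local}
Let $T>0$ and $K>-p_I'(0)$. There is a classical solution with $p\geq0$
and $N\geq0$ on an interval $[0,T_K]$, $0<T_K\leq T$, such that
$$
T_K=T\qquad\text{or}\qquad N(T_K)=K.
$$
Any two classical solutions with datum $p_I$ agree on their common
interval of definition.
\end{thm}

Throughout the section, $n\in\mathcal C([0,T])$ is a trial rate with
$|n|\leq K$, and $\mu=b_0+bn$. We write $\tau=t-s$ for
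$0\leq s<t\leq T$. Constants $C$ may depend on $T,K,b_0,b,v_R$ and $p_I$,
but not on $n$.

\subsection{The integral formulation}

Let $\gamma(\xi)=(2\pi)^{-1/2}e^{-\xi^2/2}$ and set
$$
\sigma(\tau)=1-e^{-2\tau},\qquad
g(z,\tau)=\frac1{\sqrt{\sigma(\tau)}}\,
\gamma\Big(\frac z{\sqrt{\sigma(\tau)}}\Big).
$$
Since $2e^{-2T}\tau\leq\sigma(\tau)\leq2\tau$, we have
\begin{equation}\label{eq:gauss}
g+\int_\R|g_z|\,dz\leq C\tau^{-1/2},\qquad
|g_z|\leq\frac C{z^2+\tau},\qquad |g_{zz}|\leq C\tau^{-3/2},
\end{equation}
with constants that depend only on an upper bound for $T$. A unit mass
placed at $a\in\R$ at time $s$ evolves into
$$
\Gamma_a(v,t,s)=g\big(v-y_a(t,s),\tau\big),\qquad
y_a(t,s)=e^{-\tau}a+\int_s^te^{r-t}\mu(r)\,dr.
$$
Indeed, $\LL\Gamma_a=0$ follows from $\partial_ty_a=\mu-y_a$,
$g_\tau=(1-\sigma)g_{zz}$ and $(zg)_z=-\sigma g_{zz}$. Note also that
\begin{equation}\label{eq:y}
|y_a(t,s)-a|\leq C\tau\qquad\text{for }a\in\Sigma.
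\end{equation}
In view of \eqref{eq:line} we define $P=P[n]=U+S_{v_R}-S_0$, where
\begin{equation}\label{eq:P}
U(v,t)=\int_{-\infty}^0\Gamma_a(v,t,0)\,p_I(a)\,da,\qquad
S_a(v,t)=\int_0^tn(s)\,\Gamma_a(v,t,s)\,ds.
\end{equation}
We also set
\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi[n](t)&=-2U_v(0,t)+2\int_0^tn(s)\,k(t,s)\,ds,\\
k(t,s)&=g_z\big(-y_0(t,s),\tau\big)-g_z\big(-y_{v_R}(t,s),\tau\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:P}
The function $P$ is bounded and continuous on $\R\times[0,T]$, with
$P(\cdot,0)=p_I$. For $t>0$ and $v\notin\Sigma$, the derivatives $P_{vv}$
and $P_t$ are continuous and $\LL P=0$. Both $P$ and $P_v$ tend to $0$ as
$v\to-\infty$, uniformly in $t$. Finally, for $t>0$,
\begin{equation}\label{eq:jump}
P_v(v_R^+,t)-P_v(v_R^-,t)=-n(t),\qquad
2P_v(0^\pm,t)=\pm n(t)-\Phi[n](t).
\end{equation}
\end{lemma}

\begin{proof}
For $t>0$, differentiation under the integral gives the regularity of $U$
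and $\LL U=0$. Since $p_I(0)=0$, the extended datum is Lipschitz on $\R$.
A linear substitution gives
\begin{equation}\label{eq:U}
U=e^t\int_\R\gamma(\xi)\,p_I(x)\,d\xi,\qquad
U_v=e^{2t}\int_\R\gamma(\xi)\,p_I'(x)\,d\xi,
\end{equation}
where $x=e^t\big(v-y_0(t,0)-\sqrt{\sigma(t)}\,\xi\big)$. So $U$ and $U_v$
are bounded. By dominated convergence they decay uniformly at $-\infty$,
and $U$ is continuous up to $t=0$, with value $p_I$.

Let $a\in\Sigma$. From $g\leq C\tau^{-1/2}$ we get $|S_a|\leq C\sqrt t$,
and $S_a$ is continuous by dominated convergence after the substitution
$s=\rho t$. By \eqref{eq:y}, $\Gamma_a$ and its derivatives vanish
exponentially fast as $s\to t$, locally uniformly in $v\neq a$. For
$v\neq a$ we may therefore differentiate $S_a$ under the integral, with
no boundary term, and $\LL S_a=0$. As $y_a$ is bounded, $S_a$ and
$\partial_vS_a$ decay uniformly at $-\infty$.

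It remains to compute the one-sided derivatives. For $h\neq0$,
$$
\partial_vS_a(a+h,t)=\int_0^tn(s)\big[g_z(h+a-y_a,\tau)-g_z(h,\tau)\big]ds
+\int_0^tn(s)\,g_z(h,\tau)\,ds.
$$
By \eqref{eq:gauss} and \eqref{eq:y} the bracket is bounded by
$C\tau^{-3/2}\cdot\tau$, which is integrable. It tends to
$g_z(a-y_a,\tau)$ as $h\to0$, because $g_z(0,\tau)=0$. The substitution
$\xi=|h|/\sqrt{\sigma(\tau)}$ turns the last integral into
$$
-\operatorname{sgn}(h)\int_{|h|/\sqrt{\sigma(t)}}^\infty
n(t-\tau)\,e^{2\tau}\,\gamma(\xi)\,d\xi,
$$
and here $\tau\to0$ as $h\to0$ for each fixed $\xi>0$. Hence
$$
\partial_vS_a(a^\pm,t)=\mp\tfrac12n(t)+\int_0^tn(s)\,g_z(a-y_a,\tau)\,ds,
$$
which gives \eqref{eq:jump}.
\end{proof}

\subsection{A fixed point for the firing rate}

On $\mathcal C([0,T])$ we use the norms
$\norm{n}_\lambda=\max_te^{-\lambda t}|n(t)|$, $\lambda>0$.

\begin{lemma}\label{lem:Phi}
\begin{enumerate}
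\item[i)] We have $|k(t,s)|\leq C\tau^{-1/2}$. Moreover
$k(t,s)\leq C_0\,\tau^{-1/2}$, where $C_0$ depends only on $v_R$ and on
upper bounds for $T$ and $\mu$.
\item[ii)] $\Phi[n]$ extends continuously to $[0,T]$, with
$\Phi[n](0)=-p_I'(0)$.
\item[iii)] For $\lambda$ large enough and all $|n|,|\tilde n|\leq K$,
$$
\norm{\Phi[n]-\Phi[\tilde n]}_\lambda\leq\tfrac12\norm{n-\tilde n}_\lambda.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
{\it i)} Let $\mu\leq M$ with $M\geq0$. Then $y_0\leq M\tau$, so
$$
g_z(-y_0,\tau)=\frac{y_0}{\sigma(\tau)}\,g(y_0,\tau)\leq C_0\,\tau^{-1/2}.
$$
By \eqref{eq:y}, the absolute value of this term is at most
$C\tau^{-1/2}$. Next, $y_{v_R}\leq-e^{-T}|v_R|+M\tau$, so that
$y_{v_R}^2+\tau$ has a positive lower bound depending only on $T$, $M$
and $v_R$. By \eqref{eq:gauss}, $|g_z(-y_{v_R},\tau)|$ is bounded in
terms of the same quantities.

{\it ii)} By i), the integral in \eqref{eq:Phi} is $O(\sqrt t)$, and it
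is continuous by the substitution $s=\rho t$. The function $U_v(0,t)$ is
continuous for $t>0$. As $t\to0$ we have
$y_0(t,0)=o(\sqrt{\sigma(t)})$. Thus, in \eqref{eq:U} with $v=0$, the
factor $p_I'(x)$ tends to $p_I'(0)$ if $\xi>0$ and to $0$ if $\xi<0$.
Hence $U_v(0,t)\to\frac12p_I'(0)$.

{\it iii)} Let $D=\norm{n-\tilde n}_\lambda$. Replacing $n$ by $\tilde n$
shifts all the points $y_a(t,s)$ by the same amount $d(t,s)$, and
$$
|d(t,s)|\leq|b|\int_s^t|n-\tilde n|\,dr
\leq|b|\,D\,e^{\lambda t}\min\{\tau,\lambda^{-1}\}.
$$
Since $U_v(0,t)=e^t\int_{-\infty}^0g(-y_a(t,0),t)\,p_I'(a)\,da$, the
bounds \eqref{eq:gauss} give
$$
|U_v(0,t)-\tilde U_v(0,t)|\leq Ct^{-1/2}|d(t,0)|,\qquad
|k(t,s)-\tilde k(t,s)|\leq C\tau^{-3/2}|d(t,s)|.
$$
Writing $nk-\tilde n\tilde k=(n-\tilde n)k+\tilde n(k-\tilde k)$ and using
i), we find that $e^{-\lambda t}|\Phi[n](t)-\Phi[\tilde n](t)|$ is at most
$$
CD\left(\frac{\min\{t,\lambda^{-1}\}}{t^{1/2}}
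+\int_0^\infty\frac{e^{-\lambda\tau}}{\tau^{1/2}}\,d\tau
+\int_0^\infty\frac{\min\{\tau,\lambda^{-1}\}}{\tau^{3/2}}\,d\tau\right)
\leq\frac{CD\,(1+\sqrt\pi+4)}{\sqrt\lambda}.
$$
The constant $C$ does not depend on $\lambda$, so the claim follows.
\end{proof}

By Lemma \ref{lem:Phi}, the map $n\mapsto\min\{\Phi[n]^+,K\}$ is a
contraction of the complete space
$\{n\in\mathcal C([0,T]):0\leq n\leq K\}$. Let $N$ be its fixed point.
Then $N(0)=-p_I'(0)<K$. Let $T_K>0$ be the first time at which $N=K$, or
$T_K=T$ if there is no such time. We have
\begin{equation}\label{eq:fixed}
N=\Phi[N]^+\qquad\text{on }[0,T_K].
\end{equation}

\subsection{Recovery of $p$}

\begin{proof}[Proof of Theorem \ref{thm:local}]
{\it Step 1.- Existence.} We work on $[0,T_K]$, with $P=P[N]$ and
$\Phi=\Phi[N]$. By \eqref{eq:jump} and \eqref{eq:fixed},
\begin{equation}\label{eq:slopes}
P_v(0^+,t)=\tfrac12\Phi^-(t),\qquad P_v(0^-,t)=\tfrac12\Phi^-(t)-N(t).
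\end{equation}
Since $P_v(0^+,t)\geq0$ and $P(\cdot,0)=0$ on $[0,\infty)$, Lemma
\ref{lem:max} with $I=[0,\infty)$ gives $P\leq0$ for $v\geq0$.

Next we apply the lemma to $w=-P$ on $I=\R$. Condition \eqref{eq:corner}
holds at $v_R$, where $w_v$ jumps by $N\geq0$. It also holds at $0$: if
$\Phi(t)\geq0$, then $w_v(0^+,t)=0$; if $\Phi(t)<0$, then $N(t)=0$ and
$w_v(0^-,t)<0$. Therefore $P\geq0$ on $\R$.

It follows that $P=0$ for $v\geq0$. Now \eqref{eq:slopes} gives
$\Phi^-=0$ and $P_v(0^-,t)=-N(t)$. Together with Lemma \ref{lem:P}, this
shows that $(P,N)$ is a non-negative classical solution on $[0,T_K]$.

{\it Step 2.- Uniqueness.} Let $(p,N)$ be any classical solution on an
interval $[0,T]$. The functions $p$ and $P[N]$ are bounded, they have the
same initial value, and by \eqref{eq:jump} their derivatives have the same
jumps on $\Sigma$. Lemma \ref{lem:max}, applied to $\pm(p-P[N])$ on $\R$,
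shows that they coincide. In particular $P_v(0^+,t)=0$, and so by
\eqref{eq:jump},
\begin{equation}\label{eq:rep}
p=P[N],\qquad N=\Phi[N].
\end{equation}
If $(\tilde p,\tilde N)$ is a second solution, Lemma \ref{lem:Phi} iii)
with $K\geq\max|N|+\max|\tilde N|$ gives $N=\tilde N$. Hence
$p=\tilde p$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Let $T^*>0$ be the supremum of the times $T_K$ in Theorem
\ref{thm:local}, over all choices of $T$ and $K$. By uniqueness, the
corresponding solutions fit together into one non-negative classical
solution on $[0,T^*)$, and it satisfies \eqref{eq:rep}.

\begin{proof}[Proof of i)]
Suppose $T^*<\infty$ and take $T=T^*+1$. For every large $K$ we have
$T_K\leq T^*<T$, hence $N(T_K)=K$. So $N$ is unbounded on $[0,T^*)$. By
uniqueness, no classical solution exists on $[0,T^*]$, and the interval
$[0,T^*)$ is maximal.
\end{proof}

\begin{proof}[Proof of ii)]
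Let $b\leq0$ and suppose $T^*<\infty$. Since $N\geq0$, we have
$\mu\leq b_0$. By \eqref{eq:rep}, \eqref{eq:U} and the one-sided bound in
Lemma \ref{lem:Phi} i),
$$
N(t)\leq B+2C_0\int_0^t\frac{N(s)}{\sqrt{t-s}}\,ds,\qquad
B=2e^{2T^*}\sup|p_I'|,
$$
for all $t<T^*$, where $C_0$ depends only on $T^*$, $b_0$ and $v_R$. On
any interval $[0,T]$ with $T<T^*$ this gives
$\norm N_\lambda\leq B+2C_0\sqrt{\pi/\lambda}\,\norm N_\lambda$. With
$\lambda=16\pi C_0^2$ we obtain $N\leq2Be^{\lambda T^*}$ on $[0,T^*)$,
which contradicts i).
\end{proof}

\begin{proof}[Proof of iii)]
Let $b>0$ and fix $\kappa>\max\{1+|b_0|,1/b\}$. Choose a smooth
probability density $p_I$, compactly supported in $(-\infty,0)$ and so
concentrated near $0$ that
$$
\eta:=\int_{-\infty}^0e^{\kappa v}p_I(v)\,dv-\frac1{b\kappa}>0.
$$
Set $A(t)=\int_0^t\kappa e^r\big(\kappa e^r+\mu(r)\big)\,dr$. Then
$A'\geq1+b\kappa N$, so that
$$
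A(t)\geq t,\qquad
\int_0^tNe^{-A}\,ds\leq\frac1{b\kappa}\int_0^tA'e^{-A}\,ds\leq\frac1{b\kappa}.
$$
The Gaussian $\Gamma_a$ has mean $y_a$ and variance $\sigma(\tau)$, hence
$$
\int_\R\Gamma_a(v,t,s)\,dv=1,\qquad
\int_\R e^{\kappa e^tv}\,\Gamma_a(v,t,s)\,dv=e^{\kappa e^sa+A(t)-A(s)}.
$$
We insert these identities in $p=P[N]$. The first gives
$\int p(v,t)\,dv=1$. As $p$ is non-negative and supported in $v\leq0$,
the second gives, for all $t<T^*$,
\begin{align*}
1&\geq\int_\R e^{\kappa e^tv}p(v,t)\,dv\\
&=e^{A(t)}\left(\int_{-\infty}^0e^{\kappa a}p_I(a)\,da
-\int_0^tN(s)\,e^{-A(s)}\big(1-e^{\kappa e^sv_R}\big)\,ds\right)
\geq\eta\,e^t.
\end{align*}
Thus $T^*\leq\log(1/\eta)$, and by i) the firing rate is unbounded near
$T^*$. This completes the proof of Theorem \ref{main}.
\end{proof}

\begin{remark}
The linearity of $\mu$ in $N$ matters only in iii). Existence, uniqueness
and i) hold with the same proof for $\mu=f(N)$ with $f$ locally Lipschitz,
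and $T^*=\infty$ whenever $f$ is bounded above on $[0,\infty)$.
\end{remark}

\end{document}
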